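\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,indentfirst}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\Qed}{\hfill$\square$\medskip}

\begin{document}

\title{A Zhu reduction formula without poles\\ for Jacobi $n$-point functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Bringmann, Krauel, and Tuite that Jacobi $n$-point functions have no poles when the $(n-1)$-point functions have none. One application of the residue theorem yields a reduction formula whose coefficients are entire in the Jacobi variable, so that no poles have to be cancelled. The proof covers all $n\ge2$, and an example shows that the statement fails for $n=1$.
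\end{abstract}

\section{Introduction}

Zhu's reduction formulas \cite{Zhu} are the basic tool for studying the genus one $n$-point functions of a vertex operator algebra (VOA). They remove one vector from a trace at the cost of introducing elliptic coefficients. For Jacobi $n$-point functions the trace also contains an operator $e^{2\pi izJ(0)}$, and removing a vector $a$ with $J(0)a=\alpha a$ produces coefficients with poles at $\alpha z\in\Z\tau+\Z$ (see \cite{GK,KM,MTZ}). One is led to ask whether the $n$-point functions inherit these poles.

Bringmann, Krauel, and Tuite \cite{BKT} addressed this question by deriving four reduction formulas, two off the lattice and two on it, and by showing that the residues cancel at each lattice point. Their main result \cite[Theorem 1.1]{BKT} is the following; Subsection \ref{sec:npt} contains the definitions.

\begin{theorem}\label{thm:main}
Let $V$ be a VOA, let $J\in V_1$ with $J(0)$ semisimple on $V$, and let $M$ be a $V$-module. For $n\ge2$, if all Jacobi $(n-1)$-point functions of $M$ are free of poles in $\C\times\HH$, then so are all its Jacobi $n$-point functions.
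\end{theorem}

No range for $n$ is specified in \cite{BKT}. The range above is the largest possible, by the example in Subsection \ref{sec:one}.

Our proof uses a reduction formula in which the poles never appear. The usual coefficients come from averaging the Cauchy kernel over the maps $t\mapsto q^kt$, with weights $e^{-2\pi ik\alpha z}$. This average converges only for some $z$, and its continuation has poles. We divide the Cauchy kernel by a theta function before averaging. The terms then decay like $q^{k^2/2}$, and the average is entire in $z$. The theta function contributes one additional simple pole in $t$, which we place at another insertion point. There it picks out the vector $a[-1]v_1$, and so gives just one more $(n-1)$-point function.

A single formula thus covers every $\alpha$ and every $z$. We need no residues or limits in $z$, no second reduction formula, and no properties of quasi-Jacobi forms. We also avoid the traces with one inserted mode of $a$, whose finiteness is used for the cancellation in \cite{BKT}. These traces are not $(n-1)$-point functions, and here their convergence is a consequence of the theorem.

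Section \ref{sec:kernel} constructs the kernel, and Section \ref{sec:zhu} proves the reduction formula and Theorem \ref{thm:main}. The only result we import is the duality of vertex operators \cite{FHL}. In Section \ref{sec:app}, which is not needed for the proof, we recover the cancellation found in \cite{BKT} and discuss $1$-point functions.

We close with the sources of the ingredients. Obtaining identities for correlation functions from the residue theorem is standard in the theory of conformal blocks \cite{FBZ}; see \cite{AEL} for elliptic curves with a line bundle. For $\alpha=0$, the exchange of a zero mode for the mode $a[-1]$ goes back to \cite{Zhu}, and a systematic elimination of zero modes is carried out in \cite{AK}. As in \cite{Huang}, we treat $q$ formally and the insertion points analytically. The kernel is a classical Appell--Lerch sum divided by a theta function (see \cite{Pol,Zw}, and \cite{DMZ} for such sums as averages). What we add is its use in Zhu reduction.

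\section{Quasi-periodic series and a kernel}\label{sec:kernel}

\subsection{Basic definitions}

By a \emph{$q$-series} we mean a formal sum $g=\sum_{s\in\C}g_sq^s$ which, for each real $B$, has only finitely many nonzero terms with $\operatorname{Re}s\le B$. Suppose that the $g_s$ are rational functions of $t$. Expanding each of them at $t=0$ and taking the coefficient of $t^k$ gives a $q$-series $[t^k]_0\,g$. Expanding at $t=\infty$ gives $[t^k]_\infty\,g$. We say that $g$ has \emph{multiplier} $c\in\C^\times$ if
\[
q^k\,[t^k]_0\,g=c\,[t^k]_\infty\,g\qquad\text{for all }k\in\Z .
\]
This is the formal version of $g(qt)=cg(t)$. Residues of $q$-series are taken coefficientwise.

\begin{lemma}\label{lem:res}
If $f$ and $F$ have multipliers $c$ and $c^{-1}$, then
\[
\sum_{p\in\C^\times}\Res_{t=p}f(t)F(t)\frac{dt}{t}=0 .
\]
\end{lemma}

\pf By the residue theorem on the Riemann sphere, the sum equals
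\[
[t^0]_\infty(fF)-[t^0]_0(fF)
=\sum_{k\in\Z}\Big([t^k]_\infty f\cdot[t^{-k}]_\infty F-[t^k]_0f\cdot[t^{-k}]_0F\Big),
\]
where only finitely many $k$ contribute to each power of $q$. Every summand is zero, since $cq^{-k}\cdot c^{-1}q^k=1$. \Qed

\subsection{An Appell--Lerch kernel}

For $|q|<1$ put $\theta(t):=\prod_{k\ge0}(1-q^kt)(1-q^{k+1}t^{-1})$. Shifting the index gives $\theta(qt)=-t^{-1}\theta(t)$, and hence $\theta(q^kt)=(-t)^{-k}q^{-k(k-1)/2}\theta(t)$. For $c,w_0,w_1\in\C^\times$ with $w_0\ne w_1$, define
\begin{align}
f(t)&:=\sum_{k\in\Z}c^{-k}\,\frac{w_0}{q^kt-w_0}\,\frac{\theta(w_0/w_1)}{\theta(q^kt/w_1)}\label{eq:f1}\\
&\phantom{:}=\frac{\theta(w_0/w_1)}{\theta(t/w_1)}\sum_{k\in\Z}\Big(\frac{-t}{cw_1}\Big)^{k}q^{k(k-1)/2}\frac{w_0}{q^kt-w_0}.\label{eq:f2}
\end{align}
Because of the factor $q^{k(k-1)/2}$, the sum converges locally uniformly away from its poles for \emph{every} $c\in\C^\times$. Thus, for $q\neq0$, the function $f$ is holomorphic in all its variables off $t\in q^\Z w_0\cup q^\Z w_1$. By \eqref{eq:f1} it satisfies $f(qt)=cf(t)$.

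\begin{lemma}\label{lem:kernel}
The function $f$ has the following properties.
\begin{enumerate}[label=\normalfont(\roman*)]
\item The product $(t-w_0)(t-w_1)f(t)$ is holomorphic in $(t,w_0,w_1,c,q)$ on the region where $|qw_j|<|t|$ and $|qt|<|w_j|$ for $j=0,1$, including $q=0$.
\item The Taylor coefficients of $f$ in $q$ are rational in $t$. In $\C^\times$ they have at most simple poles, at $w_0$ and $w_1$, and $\Res_{t=w_0}f(t)\,dt/t=1$.
\item The Taylor series of $f$ in $q$ has multiplier $c$.
\end{enumerate}
\end{lemma}

\pf In \eqref{eq:f2}, write the last fraction as $q^{|k|}w_0/(t-q^{|k|}w_0)$ when $k<0$. On the region in (i), the only denominators that can vanish are then $t-w_0$, from $k=0$, and the factor $1-t/w_1$ of $\theta(t/w_1)$. This proves (i). All the other denominators expand in $q$ with Laurent polynomials in $t$ as coefficients, and finitely many $k$ contribute to each power of $q$. The residue at $w_0$ comes from the term $k=0$. This proves (ii).

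For (iii), choose $r,R>0$ with $r<|w_j|<R$ for $j=0,1$. By (i) and (ii), $[t^k]_0f$ and $[t^k]_\infty f$ are the Taylor series in $q$ of $\frac1{2\pi i}\oint f(t)t^{-k-1}dt$, taken over $|t|=r$ and $|t|=R$ respectively. For small $q\ne0$, the function $f$ has no pole in $|q|R\le|t|\le r$. Move the first circle to $|t|=|q|R$ and substitute $qt$ for $t$. The first integral becomes $cq^{-k}$ times the second. \Qed

\section{Zhu reduction without poles}\label{sec:zhu}

\subsection{Jacobi $n$-point functions}\label{sec:npt}

Let $V$ and $J$ be as in Theorem \ref{thm:main}. Let $M=\bigoplus_sM_s$ be a weak $V$-module graded by the eigenvalues of $L(0)$, with $\sum_{\operatorname{Re}s\le B}\dim M_s<\infty$ for each real $B$. This finiteness is automatic under the hypothesis of the theorem: taking all vectors to be $\vac$ and $z=0$, it is forced by the absolute convergence of $\tr_Mq^{L(0)}$. We use the notation
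\[
q^s:=e^{2\pi is\tau},\quad \zeta^r:=e^{2\pi irz},\quad w_j:=e^{x_j},\quad X(v,w):=Y(w^{L(0)}v,w),
\]
and Zhu's operators $Y[a,u]:=Y(e^{uL(0)}a,e^u-1)=\sum_{m\in\Z}a[m]u^{-m-1}$. For $a,v\in V$ we have $a[m]v=0$ when $m$ is large.

For $v_1,\dots,v_n\in V$, set $P:=X(v_1,w_1)\cdots X(v_n,w_n)$. We recall the duality properties of vertex operators \cite[Chapters 3 and 4]{FHL}.
\begin{enumerate}[label=\normalfont(D\arabic*)]
\item Each matrix coefficient of $P$ converges for $|w_1|>\dots>|w_n|>0$ to a rational function, with poles only at $w_j=0$ and $w_j=w_k$. We identify it with this function, which does not depend on the order of the factors.
\item Fix distinct $w_1,\dots,w_n\in\C^\times$, and regard a matrix coefficient of $X(a,t)P$ as a rational function of $t$. Its expansions at $\infty$ and at $0$ are given by the formal series $X(a,t)P$ and $PX(a,t)$ in $t$. Its expansion at $t=w_j$ is obtained from $P$ by replacing $X(v_j,w_j)$ with
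\[
Y\big(Y(t^{L(0)}a,t-w_j)w_j^{L(0)}v_j,w_j\big)=X\big(Y[a,u]v_j,w_j\big),\qquad t=w_je^u .
\]
\end{enumerate}
The last equality is the conjugation rule $w^{L(0)}Y(b,x)=Y(w^{L(0)}b,wx)w^{L(0)}$.

The \emph{Jacobi $n$-point function} is the $q$-series
\[
Z_M^J\big((v_1,x_1),\dots,(v_n,x_n);z,\tau\big):=\tr_MP\zeta^{J(0)}q^{L(0)}=\sum_s\tr_{M_s}\big(P\zeta^{J(0)}\big)\,q^s .
\]
Its coefficients are rational in the $w_j$ and entire in $z$. We say that it is \emph{free of poles in $\C\times\HH$} if it converges normally on
\[
D_n:=\big\{(x_1,\dots,x_n,z,\tau)\in\C^n\times\C\times\HH\ :\ w_j\ne w_k\text{ and }|qw_j|<|w_k|\text{ for }j\ne k\big\}.
\]
Here normal convergence means that the suprema of the terms over any compact set have a finite sum. Every configuration of $n$ distinct points of $\C^\times/q^\Z$ is represented in $D_n$. When the weights of $M$ lie in $s_0+\Z_{\ge0}$, Cauchy's estimates show that the condition just says that $q^{-s_0}Z_M^J$ is the Taylor series of a function holomorphic on this region and at $q=0$.

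\subsection{Zhu reduction}

Let $n\ge1$ and $J(0)a=\alpha a$ with $\alpha\in\C$. Fix $z\in\C$ and distinct $w_0,\dots,w_n$, and abbreviate
\begin{align*}
F(t)&:=\tr_MX(a,t)P\zeta^{J(0)}q^{L(0)},\\
Z_{j,m}&:=Z_M^J\big((v_1,x_1),\dots,(a[m]v_j,x_j),\dots,(v_n,x_n);z,\tau\big).
\end{align*}
By (D1) and (D2), the coefficients of $F$ are rational in $t$, their poles in $\C^\times$ lie among $w_1,\dots,w_n$, and
\begin{equation}\label{eq:ope}
F(w_je^u)=\sum_{m\in\Z}Z_{j,m}\,u^{-m-1}\qquad(1\le j\le n).
\end{equation}

\begin{lemma}\label{lem:F}
The series $F$ has multiplier $\zeta^{-\alpha}$.
\end{lemma}

\pf Write $X(a,t)=\sum_kA_kt^k$, so that $[L(0),A_k]=kA_k$ and $[J(0),A_k]=\alpha A_k$. Then (D2) gives
\begin{align*}
q^k[t^k]_0F&=q^k\tr_MPA_k\zeta^{J(0)}q^{L(0)}=\zeta^{-\alpha}\tr_MP\zeta^{J(0)}q^{L(0)}A_k\\
&=\zeta^{-\alpha}\tr_MA_kP\zeta^{J(0)}q^{L(0)}=\zeta^{-\alpha}[t^k]_\infty F .
\end{align*}
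Cyclicity of the trace is used only for maps between the finite-dimensional spaces $M_s$ and $M_{s+k}$. \Qed

Take the kernel $f$ with $c=\zeta^\alpha$, and define $C_{j,m}$ by
\begin{equation}\label{eq:C}
f(w_je^u)=-\sum_{m\ge-1}C_{j,m}\,u^m\qquad(1\le j\le n).
\end{equation}
In particular, $C_{j,-1}=0$ for $j\ge2$. By Lemma \ref{lem:kernel} (i), each $C_{j,m}$ is holomorphic in $(x_0,\dots,x_n,z,q)$ as long as the $w_j$ are distinct and $|q|<\min_{j,k}|w_k/w_j|$. This is a disc in $q$, and $z$ is unrestricted. Hence the Taylor series of $C_{j,m}$ in $q$ converges normally on $D_{n+1}$.

\begin{proposition}\label{prop:red}
For all $\alpha,z\in\C$ we have the identity of $q$-series
\begin{equation}\label{eq:red}
Z_M^J\big((a,x_0),(v_1,x_1),\dots,(v_n,x_n);z,\tau\big)=\sum_{j=1}^n\sum_{m\ge-1}C_{j,m}Z_{j,m},
\end{equation}
in which only finitely many terms are nonzero.
\end{proposition}

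\pf By Lemmas \ref{lem:res}, \ref{lem:kernel}, and \ref{lem:F}, the residues of $fF\,dt/t$ at $w_0,\dots,w_n$ add up to zero. The residue at $w_0$ is $F(w_0)$, the left side of \eqref{eq:red}. At $w_j$ with $j\ge1$ we have $dt/t=du$, so \eqref{eq:ope} and \eqref{eq:C} give the residue $-\sum_{m\ge-1}C_{j,m}Z_{j,m}$. \Qed

\noindent\textbf{Proof of Theorem \ref{thm:main}.} Let $n\ge1$, and suppose that all $n$-point functions are free of poles. An $(n+1)$-point function is linear in its first vector $a$, so we may assume that $J(0)a=\alpha a$. The series $C_{j,m}$ and $Z_{j,m}$ converge normally on $D_{n+1}$. Hence so does the finite sum of products \eqref{eq:red}. \Qed

\begin{remark}
\normalfont The $C_{j,m}$ are holomorphic for all $(z,\tau)\in\C\times\HH$ whenever $w_0,\dots,w_n$ are distinct modulo $q^\Z$. So \eqref{eq:red} also proves the theorem if absence of poles is understood as holomorphic continuation to all such configurations. Moreover, $L(0)$ may be allowed to have Jordan blocks on $M$. Its nilpotent part $N$ commutes with all vertex operators, and the proof is unchanged if $e^{2\pi i\tau N}$ is kept beside $\zeta^{J(0)}$ in the coefficients.
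\end{remark}

\section{Applications and an example}\label{sec:app}

\subsection{The cancellation of residues}

The vanishing statement \cite[Corollary 3.3]{BKT}, on which the earlier proof rests, now follows together with the convergence it requires.

\begin{corollary}
Let $n\ge1$, and suppose that all $n$-point functions are free of poles. Then $T_k:=\tr_MA_{-k}P\zeta^{J(0)}q^{L(0)}$ converges normally on $D_n$ for each $k\in\Z$, and
\[
(1-\zeta^{-\alpha}q^k)\,T_k=\sum_{j=1}^n\sum_{m\ge0}w_j^k\,\frac{k^m}{m!}\,Z_{j,m}.
\]
In particular, the right side vanishes when $\alpha z\in k\tau+\Z$.
\end{corollary}

\pf Near a point of $D_n$, choose $R$ with $\max_j|w_j|<R<\min_j|w_j|/|q|$. Then $T_k=\frac1{2\pi i}\oint_{|t|=R}F(t)t^{k-1}dt$, which converges normally by Theorem \ref{thm:main}. By Lemma \ref{lem:F}, the left side of the identity is $[t^{-k}]_\infty F-[t^{-k}]_0F$. This is the sum of the residues of $t^kF\,dt/t$ in $\C^\times$, and \eqref{eq:ope} evaluates it. \Qed

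\subsection{One-point functions}\label{sec:one}

We first show that Theorem \ref{thm:main} does not extend to $n=1$. Let $V$ be the rank three Heisenberg VOA generated by $J,h,h'$, where $\langle J,J\rangle=\langle h,h'\rangle=1$ and the other pairings vanish. For $k\ge0$, let $M^k$ be the Fock module on which $J(0)$, $h(0)$, $h'(0)$ act as $0$, $2^k$, $k2^{-k}$. Its lowest weight is $2^k\cdot k2^{-k}=k$, so $M:=\bigoplus_{k\ge0}M^k$ is an ordinary module. Its $0$-point function and the $1$-point function of $h$ are
\[
\frac1{1-q}\prod_{\ell\ge1}(1-q^\ell)^{-3}\qquad\text{and}\qquad\frac1{1-2q}\prod_{\ell\ge1}(1-q^\ell)^{-3}.
\]
The first is free of poles, while the second has a pole at $q=\frac12$.

This pole does not depend on $z$, and the next result explains why. Assume that $J(0)$ acts semisimply on $M$, and let $d_{r,s}$ be the dimension of its $r$-eigenspace in $M_s$. The $0$-point function is then $\sum d_{r,s}\zeta^rq^s$, and a $1$-point function is a double series $Z_M^J(v;z,\tau)=\sum c_{r,s}\zeta^rq^s$.

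\begin{proposition}
Suppose that $\sum d_{r,s}\zeta^rq^s$ converges absolutely on $\C\times\HH$. If $\sum c_{r,s}\zeta^rq^s$ converges absolutely at one point $(z_0,\tau_0)$, then it does so at every $(z,\tau)$ with $\operatorname{Im}\tau>\operatorname{Im}\tau_0$.
\end{proposition}

\pf Let $B$ bound the terms at $(z_0,\tau_0)$. Since $c_{r,s}=0$ unless $d_{r,s}\ge1$, we have
\[
|c_{r,s}\zeta^rq^s|\le B\,d_{r,s}\,\big|e^{2\pi i(r(z-z_0)+s(\tau-\tau_0))}\big| .
\]
The right side is summable because $\tau-\tau_0\in\HH$. \Qed

This also accounts for the absence of poles for descendants, which motivated \cite{BKT}. For $\alpha\ne0$ and $N\ge1$, the second reduction formula \cite[Proposition 3.6]{BKT} writes $Z_M^J(a[-N]v;z,\tau)$ as a finite combination of the $Z_M^J(a[m]v;z,\tau)$ with $m\ge0$. Its coefficients are double series that converge absolutely for $|q|<|\zeta^\alpha|<1$, and such a $z$ exists for every $\tau$. If the $0$-point function and the $Z_M^J(a[m]v;z,\tau)$ with $m\ge0$ converge absolutely on $\C\times\HH$, the proposition therefore shows that $Z_M^J(a[-N]v;z,\tau)$ does too.

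\end{document}
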